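\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Plane symmetric thin-shell wormholes: stability under arbitrary linear perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the plane symmetric anti-de Sitter thin-shell wormholes of Lemos and Lobo under all linear perturbations of the shell and of the metric, with no symmetry imposed. Let $\lambda<1$ be the dimensionless mass parameter and $\eta$ the squared sound speed of the shell. For $\lambda\neq0$, planar and cylindrical throats are unstable for every equation of state. For $\lambda>0$, so are all toroidal throats. Stable wormholes exist if and only if $-2<\lambda<0$ and $0\le\eta<(2+\lambda)/[4(1-\lambda)]$. They are toroidal, and their sound speed is subluminal. For each shape of the torus the stable sizes form a nowhere dense set, which nevertheless contains all small sizes apart from an exponentially small fraction. The dark energy wormholes, which are stable within plane symmetry, have modes of arbitrarily fast growth.
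\end{abstract}

\maketitle

\section{Introduction}

A traversable wormhole in general relativity needs matter that violates the null energy condition \cite{MT}. In Visser's cut and paste construction \cite{Visser} this matter lies on one surface and is governed by the junction conditions \cite{Israel}. Poisson and Visser \cite{PV} showed that the radial stability of such a throat depends on the matter only through $\eta=d{\cal P}/d\sigma$, where $\sigma$ is the surface energy density and ${\cal P}$ the surface pressure.

Lemos and Lobo \cite{LL} applied this method to two copies of the anti-de Sitter black membrane \cite{Lemos}, obtaining planar, cylindrical and toroidal throats. They found the region of stability under plane symmetric motion, which is the same for the three topologies. It contains the negative mass wormholes made of dark energy. The analysis was later extended to charge, higher dimensions and hyperbolic throats \cite{DL,KH}, always with perturbations that preserve the symmetry. The review \cite{KHrev} lists general gravitational perturbations of thin-shell wormholes as an open problem.

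Less is known once the symmetry is dropped. Yang, Bonga and Pan \cite{YBP} found a short wavelength instability of self-gravitating shells, and applied it to spherical gravastars and wormholes. Pitre, Schneider and Poisson \cite{PSP} found growing modes at every sampled multipole $\ell\ge2$ for a fluid shell with flat interior. The smooth wormhole of Ref.~\cite{Bron} is stable under spherical and axial perturbations, but the nonspherical polar ones were left open there. Technically, the closest work is that of Andrade, Kelly, Marolf and Santos \cite{AKMS} on walls with fixed induced metric. They found instabilities outside spherical walls, and none for the flat walls that they examined. Half of the perturbations of a symmetric wormhole obey their boundary condition.

Here we determine which values of the mass and of $\eta$ allow a Lemos--Lobo wormhole to be stable under all linear perturbations. The answer depends on the topology. The throat carries a bending wave of negative kinetic energy, which grows when it resonates with a gravitational wave of the bulk. This is an instance of the collision of modes of opposite Krein signature \cite{MacKay}. A noncompact throat always has resonant wave numbers. A torus has discrete wave numbers, and for negative mass it can avoid every resonance. We prove that most small tori do so, and that the remaining perturbations are bounded in an explicit range of $\eta$. We know of no published proof that a four-dimensional thin-shell wormhole is stable under all linear perturbations.

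In Section~\ref{sec:II} we recall the static solutions and derive the perturbation equations. In Section~\ref{sec:III} we analyze each sector, collect the results in a theorem, and compare them with the plane symmetric analysis. Section~\ref{sec:IV} contains our conclusions.

\section{Black membrane surgery and perturbed wormholes}\label{sec:II}

\subsection{Static wormholes}

The black membrane has $-g_{tt}=\alpha^2r^2-M/(\alpha r)$, with $\alpha^2=-\Lambda/3$. Two copies of the region $r\ge a$ are joined at $r=a$. Put $z=a/r$ and $\lambda=M/(\alpha a)^3$. There is no horizon when $\lambda<1$. After a constant rescaling of $t,x,y$, each side has the metric
\begin{equation}
ds^2=\frac{1}{\alpha^2z^2}\Big(-F\,dt^2+\frac{dz^2}{F}+dx^2+dy^2\Big),\qquad F=1-\lambda z^3,\qquad 0<z\le1 .
\end{equation}
We set $\alpha=1$. A subscript $1$ on a function denotes its value at the throat $z=1$. A prime is a derivative with respect to $\rho=\int_0^z dz/F$, which runs from $0$ at infinity to a finite value $L$ at the throat.

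Let $n$ be proper distance, increasing towards infinity, so that $\partial_n=-zF^{-1/2}\partial_\rho$. The surfaces of constant $z$ have extrinsic curvature $K^i{}_j={\rm diag}(\kappa_t,\kappa,\kappa)$, where
\begin{equation}
\kappa=\sqrt F,\qquad \Delta\equiv\kappa_t-\kappa=\frac{3\lambda z^3}{2\sqrt F},\qquad
\partial_n\kappa=\kappa\Delta,\qquad \partial_n(\kappa_t+\kappa)=-\kappa_t\Delta .
\end{equation}
The junction conditions require a common induced metric and
\begin{equation}\label{israel}
8\pi S^i{}_j=-\sum_{\rm sides}\big(K^i{}_j-K\delta^i_j\big).
\end{equation}
They give
\begin{equation}\label{static}
\sigma=-\frac{\sqrt{1-\lambda}}{2\pi},\qquad {\cal P}=\frac{1-\lambda/4}{2\pi\sqrt{1-\lambda}} .
\end{equation}
As in Ref.~\cite{LL}, the shell is a perfect fluid with ${\cal P}={\cal P}(\sigma)$, and $\eta$ is evaluated on the static solution. We define
\begin{equation}
\gamma=(1-\lambda)\eta,\qquad \gamma_c=\frac{2+\lambda}{4},\qquad \omega_0^2=3\lambda(\gamma-\gamma_c).
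\end{equation}
The frequency of plane symmetric oscillations found in Ref.~\cite{LL}, converted to the time $t$, is $\omega_0$.

\subsection{Perturbed wormholes}

\subsubsection{General considerations}

We keep the conformal metric at both infinities fixed, which is the usual reflecting condition. Perturbations are expanded in plane waves along the throat, with wave number $k$. On a plane or a cylinder every $k>0$ occurs. On a torus of given shape and linear size $\ell$, the wave vectors are ${\bf q}/\ell$, with ${\bf q}$ in a fixed lattice. We write $q_0$ for the smallest nonzero $|{\bf q}|$.

For $k\ne0$ we take the wave vector along $x$. A perturbation is polar or axial according to its parity under $y\to-y$. It is \emph{even} or \emph{odd} according to its parity under the exchange of the two sides. In an odd perturbation the change of the induced metric is both equal and opposite on the two sides, so it vanishes. The two contributions to $\delta S^i{}_j$ cancel as well. Conversely, a vacuum perturbation of one side that preserves the induced metric extends to an odd perturbation with the shell matter undisturbed. The odd sector is therefore independent of the equation of state.

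Each sector will be described by variables with no residual gauge freedom, taken to be smooth on $0\le z\le1$. We call the wormhole \emph{stable} if, for every smooth solution of the linearized equations, these variables and all their derivatives stay bounded in time. This is stronger than the absence of growing modes.

We write $E=-\partial_t^2$, so that $E=\omega^2$ on a mode $e^{-i\omega t}$. We also use
\begin{equation}
u=\frac{E}{k^2},\qquad C=1-\frac{\lambda z^3}{4},\qquad G=\frac{z(u-C)}{F},\qquad H=k^2+3\lambda z,\qquad V=F(k^2-3\lambda z).
\end{equation}
Except for homogeneous perturbations, we assume $\lambda\neq0$.

\subsubsection{Polar perturbations of the bulk}

For $k\neq0$ the conditions $\delta g_{tx}=\delta g_{xx}=\delta g_{yy}=0$ fix the gauge completely, as in Ref.~\cite{AKMS}. Then
\begin{equation}
ds^2=(1+2A)dn^2+z^{-2}\big[-F(1+2\phi)(dt+\beta^tdn)^2+(dx+\beta^xdn)^2+dy^2\big],
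\end{equation}
and
\begin{equation}\label{dK}
\begin{aligned}
\delta K^t{}_t&=\partial_n\phi-\kappa_tA-\partial_t\beta^t, &\qquad \delta K^x{}_x&=-\kappa A-\partial_x\beta^x,\\
\delta K^t{}_x&=\tfrac12\big(F^{-1}\partial_t\beta^x-\partial_x\beta^t\big), &\qquad \delta K^y{}_y&=-\kappa A .
\end{aligned}
\end{equation}
The nonzero components of the intrinsic Ricci tensor are ${\cal R}^t{}_t={\cal R}^x{}_x=k^2z^2\phi$. With $e=\delta K^x{}_x+\delta K^y{}_y$, the Codazzi and Gauss constraints are
\begin{equation}\label{constr}
\partial_x\delta K^t{}_x=-\frac{\partial_te}{F},\qquad
\delta K^t{}_t+\delta K^y{}_y=-\Delta\phi-\frac{ue}{F},\qquad
2\kappa\,\delta K^t{}_t+(\kappa_t+\kappa)e=k^2z^2\phi .
\end{equation}
Using the Gauss constraint, the sum of the $xx$ and $yy$ components of $R^\mu{}_\nu=-3\delta^\mu_\nu$ becomes
\begin{equation}\label{eeq}
\partial_ne+3\kappa e=z^2HA .
\end{equation}

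Define $m=\sqrt F\,e/z^3$ and $D=-FA/z^2$. The last two constraints give
\begin{equation}\label{D}
D=-\tfrac12H\phi-Gm .
\end{equation}
The first constraint and Eq.~(\ref{dK}) determine $\beta^x$ and $\beta^t$, with $\partial_t\beta^t=(u/F)(e-2\kappa A)$. Equation (\ref{eeq}) and the expression for $\delta K^t{}_t$ now read
\begin{equation}\label{sys}
m'=-\tfrac32\lambda z^2m+HD,\qquad \phi'=\tfrac32\lambda z^2\phi-2GD .
\end{equation}
This system is regular on $[0,L]$ for every $k>0$. Differentiating Eq.~(\ref{D}) gives
\begin{equation}\label{Dp}
D'=\tfrac32\lambda z^2D-(u-F)m-\tfrac32\lambda F\phi ,
\end{equation}
which is the $yy$ equation. The $n$ and $t$ components of the Bianchi identity then imply the $tt$ and $tx$ equations, since $\kappa\ne0$ and $k\neq0$. Thus Eqs.~(\ref{D}) and (\ref{sys}) are equivalent to the polar Einstein equations. The condition at infinity is $\phi(0)=0$, or equivalently $D(0)=0$, or $m'(0)=0$.

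We need two second order forms of the system. They are the planar Regge--Wheeler and Zerilli equations \cite{KI}, related by Chandrasekhar's transformation \cite{Chandra}. Put
\begin{equation}\label{psi}
\psi=6\lambda D+(k^2-3\lambda z)m .
\end{equation}
Equations (\ref{D})--(\ref{Dp}) give $H\psi=6\lambda m'+k^4m$ and $m''=F\psi-Em$. Differentiating the first relation gives $H\psi'=3\lambda F\psi+k^4m'-6\lambda Em$, and a second differentiation gives
\begin{equation}\label{RW}
-\psi''+V\psi=E\psi .
\end{equation}
With $\Theta=k^8+36\lambda^2E$, the same relations yield
\begin{equation}\label{inv}
\begin{aligned}
\Theta m&=(k^4H+18\lambda^2F)\psi-6\lambda H\psi',\\
\Theta D&=(k^4-9\lambda^2z^2)\psi'+3\lambda\big(2E+\tfrac12k^4z^2-V\big)\psi,\\
-\tfrac12\Theta\phi&=(k^2-3\lambda z-6\lambda G)\psi'+\big[6\lambda u+\tfrac32\lambda(k^2z^2-3\lambda z^3-2F)+k^4G\big]\psi .
\end{aligned}
\end{equation}
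At fixed $E$ with $\Theta\ne0$, Eq.~(\ref{psi}) is therefore a bijection between two-dimensional solution spaces.

When $k^2>3|\lambda|$ we may instead use $Z=m/H$. With $W=3\lambda F/H$, it obeys
\begin{equation}\label{Zer}
{\cal L}Z\equiv-Z''+(k^2F+v)Z=EZ,\qquad Z'(0)=-\frac{3\lambda}{k^2}Z(0),
\end{equation}
where $v=W^2-W'-k^2zW$. At large $k$ we have $v=O(1)$ and $\partial_kv=O(k^{-3})$, uniformly in $\rho$. All asymptotic estimates are at fixed $\lambda$ and $\eta$.

\subsubsection{Polar junction conditions}

Let the throat be displaced by $\zeta$ in the coordinate $n$. For odd perturbations, the $yy$ component of the induced metric forces $\zeta=0$, and the other components then force $\phi(L)=0$. By Eqs.~(\ref{D}) and (\ref{sys}) this means
\begin{equation}\label{odd}
Z'(L)=-b\,(E-E_b)Z(L),\qquad b=\frac{H_1}{k^2F_1},\qquad E_b=C_1k^2-\frac{W_1+3\lambda/2}{b}.
\end{equation}
This agrees with the planar four-dimensional case of Eqs.~(2.42)--(2.44) of Ref.~\cite{AKMS}.

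For even perturbations, the extrinsic curvature of the throat changes by $\delta K^i{}_j+\zeta\partial_nK^i{}_j-\nabla^i\nabla_j\zeta$. The $tx$ junction condition determines the fluid velocity, because $\sigma+{\cal P}\neq0$. Equality of the two pressures gives $k^2\zeta=(2D-m)/\sqrt{F_1}$. The remaining conditions are
\begin{equation}
-4\pi\,\delta\sigma=e+H_1\zeta,\qquad -4\pi\,\delta{\cal P}=\Delta(\phi+\kappa_t\zeta)+\frac{u}{F_1}(e+k^2\zeta),
\end{equation}
with everything evaluated at the throat. The equation of state $\delta{\cal P}=\eta\,\delta\sigma$ becomes
\begin{equation}\label{even}
{\cal C}\equiv\tfrac34\lambda F_1k^2\phi+\tfrac32\lambda\gamma_c(2D-m)+ED-\gamma m'=0 .
\end{equation}
The fluid equations follow from the Codazzi constraints.

Eliminating $\phi$ and $D$ gives
\begin{equation}\label{evenm}
H_1{\cal C}=\Big(E-\gamma k^2-\omega_0^2-\frac{3\lambda F_1k^2}{2H_1}\Big)m'+\frac{3\lambda F_1k^4}{4H_1}\,m .
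\end{equation}
As a check, setting $k=0$ returns the frequency $\omega_0$ of Ref.~\cite{LL}. Substituting Eq.~(\ref{inv}) into Eq.~(\ref{even}) gives instead
\begin{equation}\label{chi}
\Theta\,{\cal C}=\chi\equiv k^4(E-E_s)\psi'+3\lambda\big[(E-E_s)(2E-V_1)+R\big]\psi ,
\end{equation}
where
\begin{equation}
E_s=\gamma H_1-\tfrac94\lambda^2,\qquad R=9\lambda^2F_1\gamma+\tfrac14V_1(k^4+9\lambda^2).
\end{equation}

\section{Dynamical stability analysis}\label{sec:III}

\subsection{General considerations}\label{sec:gen}

To prove stability on a torus it is enough to bound each Fourier component in $L^2(0,L)$, uniformly in time, by finitely many derivatives of its initial data, with constants that grow at most as a power of $k$. Indeed, time derivatives solve the same equations, the wave equations convert them into $\rho$ derivatives, and the Fourier coefficients of smooth data decay faster than any power. Below, integrals without limits and the norm $\|\cdot\|$ refer to $[0,L]$ with measure $d\rho$.

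The polar boundary conditions contain $E$. We therefore treat certain boundary values as extra components of a vector $X\in L^2(0,L)\oplus\mathbb C^j$. The equations take the form
\begin{equation}\label{TU}
T(\partial_t^2X,\,\cdot\,)+U(X,\,\cdot\,)=0 .
\end{equation}
The kinetic form $T$ is the $L^2$ product plus a nondegenerate diagonal form on $\mathbb C^j$ with $n_-$ negative coefficients. The Hermitian form $U$ is closed and bounded below, and its domain is dense and compactly embedded. Eigenvectors satisfy $U(X,\cdot)=E\,T(X,\cdot)$. Two eigenvectors are $T$-orthogonal unless their eigenvalues are complex conjugates of each other. In particular, $T(X)\equiv T(X,X)$ vanishes when $E$ is not real. We use two standard facts.

(A) \emph{If $U_*=U-E_*T$ is positive definite for some real $E_*$, the eigenvalues are real and the eigenvectors form a $U_*$-orthogonal basis. Each has $T(X)\neq0$, and at most $n_-$ eigenvalues lie below $E_*$.}

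Indeed, by compactness $U_*$ defines a norm equivalent to the form norm. In that norm $T$ is represented by a compact, self-adjoint, injective operator, to which the spectral theorem applies. The last assertions follow from $(E-E_*)T(X)=U_*(X)>0$.

(B) \emph{If $n_-=1$, exactly one eigenvalue $E_g$ with ${\rm Im}\,E_g\ge0$ has an eigenvector $X_g$ with $T(X_g)\le0$. If $T(X_g)<0$, all eigenvalues are real, and the eigenvectors form an orthogonal basis for the positive form}
\begin{equation}\label{Tplus}
T_+(X)=T(X)+2|T(X,X_g)|^2/|T(X_g)| .
\end{equation}

Existence is Pontryagin's theorem for a self-adjoint operator in a space with one negative square \cite{Bognar}. Two such eigenvalues would give a two-dimensional subspace on which $T\le0$, which is impossible. If $T(X_g)<0$, the $T$-orthogonal complement of $X_g$ is an invariant Hilbert space, and the spectral theorem applies there.

In either case, if all eigenvalues are at least $E_{\min}>0$, then in the corresponding norm
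\begin{equation}\label{bound}
|X(t)|\le|X(0)|+E_{\min}^{-1/2}\,|\partial_tX(0)| .
\end{equation}

We also need an elementary estimate. Let $k$ be large and $E$ real, with $E\le k^2/2$ if $\lambda<0$, and $E\le0$ if $\lambda>0$. Then $k^2F+v-E$ lies between two positive multiples of $k^2-E$. Sturm comparison with constant potentials shows that the solution of Eq.~(\ref{Zer}) has no zero, and that
\begin{equation}\label{ric}
c_1\sqrt{k^2-E}\;\le\;\frac{Z'(L)}{Z(L)},\ \frac{m'(L)}{m(L)}\;\le\; c_2\sqrt{k^2-E}
\end{equation}
for positive constants $c_1,c_2$.

\subsection{Axial and homogeneous perturbations}\label{sec:easy}

An axial perturbation replaces $dy$ by $dy+{\cal A}$, where ${\cal A}$ is a one-form in the three dimensions $(t,x,n)$. The Einstein equations are $d(z^{-3}{*d{\cal A}})=0$, so $z^{-3}{*d{\cal A}}=d\Omega$, with
\begin{equation}\label{ax}
\partial_t^2\Omega=z^{-2}(z^2\Omega')'-k^2F\Omega .
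\end{equation}
Equivalently, $z\Omega$ satisfies Eq.~(\ref{RW}). The invariant part of the induced metric is $(d{\cal A})_{tx}\propto z^2\Omega'$. It must vanish at infinity, which selects regular $\Omega$. In the odd sector it also vanishes at the throat. In the even sector, $\delta S^x{}_y=0$ gives $\partial_t\Omega(L)=0$, and the $ty$ condition determines the fluid velocity. In both cases the positive energy
\begin{equation}
\int z^2\big(|\partial_t\Omega|^2+|\Omega'|^2+k^2F|\Omega|^2\big)
\end{equation}
is conserved. Axial perturbations are therefore bounded.

For $k=0$ we decompose under rotations of the $(x,y)$ plane. A traceless shear $h$ of the two-metric obeys $\partial_t^2h=z^2(z^{-2}h')'$ and $h(0)=0$. At the throat $h=0$ in the odd sector and $h'=0$ in the even sector. The energy $\int z^{-2}(|\partial_th|^2+|h'|^2)$ is conserved, and $h'/z$ satisfies the regular equation (\ref{RW}) with $k=0$. So the shear is bounded with all its derivatives. For the vector part, the Einstein equations say that $z^{-3}{*d{\cal A}}$ is constant. This is a conserved momentum on each side.

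For the scalar part, the linearized Birkhoff theorem leaves only constant shifts $\delta M_\pm$ of the two masses and a displacement $\delta a(t)$. The junction conditions give \cite{LL}
\begin{equation}
\partial_t^2\delta a+\omega_0^2\,\delta a={\rm const},
\end{equation}
where the constant is linear in $\delta M_\pm$. Thus homogeneous perturbations are bounded if and only if $\omega_0^2>0$. In particular, for $\lambda=0$ the displacement can grow linearly in time.

\subsection{Even polar perturbations}

\subsubsection{General equation of state}\label{sec:even}

Put $\mu=-\lambda$ and assume
\begin{equation}\label{window}
0<\mu<2,\qquad 0\le\gamma<\gamma_c=\frac{2-\mu}{4}.
\end{equation}
We show that the even sector is bounded for every $k>0$. Since $H$ may vanish in the bulk, we work with $\psi$.

Let $\epsilon=3\mu/k^4$, and note that $R>0$. By Eqs.~(\ref{inv}) and (\ref{chi}), the boundary conditions can be written
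\begin{equation}\label{bcs}
\psi'(0)=\epsilon(2E-k^2)\psi(0),\qquad
\psi'(L)=\epsilon\big[(2E-V_1)\psi(L)+R\psi_s\big],\qquad (E-E_s)\psi_s=\psi(L),
\end{equation}
where the second equation defines $\psi_s$. This is a problem of the type (\ref{TU}) for $X=(\psi,\psi(0),\psi(L),\psi_s)$, with
\begin{equation}
\begin{aligned}
(U-ET)(X)={}&\int\big(|\psi'|^2+(V-E)|\psi|^2\big)+\epsilon(2E-k^2)|\psi(0)|^2-\epsilon(2E-V_1)|\psi(L)|^2\\
&-2\epsilon R\,{\rm Re}\big[\bar\psi_s\psi(L)\big]+\epsilon R(E-E_s)|\psi_s|^2 .
\end{aligned}
\end{equation}
The components $\psi(0)$ and $\psi_s$ enter $T$ with negative sign, so $n_-=2$.

\emph{The spectrum is real.} Take $E_*=k^2/2$. Then
\begin{equation}
d\equiv E_*-E_s=(\tfrac12-\gamma)k^2+3\mu\gamma+\tfrac94\mu^2>0 ,
\end{equation}
and
\begin{equation}\label{Ustar}
U_*(X)=\int\big(|\psi'|^2+(V-\tfrac12k^2)|\psi|^2\big)-\beta|\psi(L)|^2+\epsilon Rd\,\Big|\psi_s-\frac{\psi(L)}{d}\Big|^2,
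\end{equation}
where $\beta=\epsilon(k^2-V_1+R/d)$. One finds
\begin{equation}
\frac{\partial\beta}{\partial\gamma}=\frac{\epsilon F_1(k^8+18\mu^2k^2)}{4d^2}>0,\qquad
\beta\big|_{\gamma=\gamma_c}=\frac{3(V_1-\mu^2)}{k^2+6F_1}.
\end{equation}
We complete the square in the integral, as in the $S$-deformation method \cite{IK}, using the function
\begin{equation}
Y=\frac{3z\,(V-\mu^2z^4)}{k^2z^2+6F}.
\end{equation}
It has $Y(0)=0$ and $Y(L)=\beta|_{\gamma=\gamma_c}>\beta$. Direct differentiation gives
\begin{equation}\label{key}
P\equiv V-\frac{k^2}{2}-Y'-Y^2=\frac{(2F-1)(k^6+18\mu^2)\,z^4}{2\,(k^2z^2+6F)^2},
\end{equation}
which is positive for $z>0$. The first two terms of Eq.~(\ref{Ustar}) equal
\begin{equation}
\int\big(|\psi'-Y\psi|^2+P|\psi|^2\big)+[Y(L)-\beta]\,|\psi(L)|^2 .
\end{equation}
Hence $U_*$ is positive definite. By (A), the spectrum is real and at most two eigenvalues lie below $k^2/2$. We now identify them.

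Let $\psi_E$ correspond to the solution of Eq.~(\ref{sys}) with $m(0)=1$ and $\phi(0)=0$. It satisfies $\psi_E(0)=k^2$ and the first condition in Eq.~(\ref{bcs}). Let $X_E$, $\chi(E)$ and ${\cal C}(E)$ be the associated quantities. They are entire in $E$. The eigenvalues are the zeros of $\chi$, whereas the modes of the wormhole are the zeros of ${\cal C}$.

\emph{One eigenvalue is spurious.} The factor $\Theta$ in $\chi=\Theta{\cal C}$ vanishes at $E_a=-k^8/(36\mu^2)$. This is the algebraically special frequency. Its analogue gives a true instability of the negative mass Schwarzschild metric \cite{GD}, so it has to be examined. Write $X_a=X_{E_a}$, which is real. Integration by parts gives
\begin{equation}
(E_a-E)\,T(X_E,X_a)=(U-ET)(X_E,X_a)=k^{-4}\chi(E)\,\psi_s\big|_{E_a} .
\end{equation}
Since $T(X_a)\ne0$ by (A), the zero of $\chi$ at $E_a$ is simple. Therefore ${\cal C}(E_a)\neq0$, and the wormhole has no mode at $E_a$.

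\emph{The other eigenvalue is positive.} At $E=E_*$ we have $\psi_E'(0)=0$ and $V>E_*$, so $\psi_E>0$. Positivity of $U_*$ gives $\psi_E'(L)>\beta\psi_E(L)$, which means $\chi(E_*)>0$.

At $E=0$ define $B=V\psi_E-3\mu z^2\psi_E'$. Equation (\ref{RW}) gives $\partial_zB=H\psi_E'+3\mu F\psi_E$ and $\partial_z^2B=k^4\psi_E$. It follows that
\begin{equation}
\partial_z\Big(\frac{\partial_zB}{F}\Big)=\frac{HB}{F^2},\qquad B(0)=k^4,\qquad \partial_zB(0)=0,\qquad
\chi(0)=-k^4\big[\gamma\,\partial_zB+\tfrac34\mu B\big]_{z=1}.
\end{equation}
The function $B_0=2-\mu z^3$ is positive on $[0,1]$ and solves the same differential equation with $k=0$. Thus
\begin{equation}
\partial_z\Big[\frac{B_0^2}{F}\,\partial_z\Big(\frac{B}{B_0}\Big)\Big]=\frac{k^2BB_0}{F^2},
\end{equation}
so $B/B_0$ is positive and increasing. At the throat this gives $\partial_zB/B>-3\mu/(4\gamma_c)$. Since $0\le\gamma<\gamma_c$, we obtain $\chi(0)<0$. The second eigenvalue therefore lies in $(0,k^2/2)$, and every mode of the wormhole has $E>0$.

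\emph{Solutions are bounded.} Given a solution $(m,\phi)$, expand its vector $X(t)$ in eigenvectors. Discard the component along $X_a$, which the right-hand sides of Eq.~(\ref{inv}) annihilate. Divide each other component by its value of $\Theta$, which exceeds $k^8$, and insert the result in those right-hand sides. This gives a solution that is bounded, by Eq.~(\ref{bound}). Its difference from $(m,\phi)$ is annihilated by $\Theta=k^8-36\mu^2\partial_t^2$. The difference is thus a sum of modes with $E=E_a$, and it vanishes.

The constants grow at most as a power of $k$. Indeed, $\beta<3F_1$ and $V-k^2/2\ge k^2/2$, so at large $k$ the form $U_*$ controls the $H^1$ norm of $\psi$ uniformly. Its coefficients are polynomially bounded. Moreover, Eqs.~(\ref{evenm}) and (\ref{ric}) show that the eigenvalue in $(0,k^2/2)$ exceeds a positive multiple of $k$ at large $k$. We conclude that, under condition (\ref{window}), all even polar perturbations of any torus are bounded.

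\subsubsection{Specific equation of state: dark energy}\label{sec:dark}

Suppose now that $\eta<0$, with $\lambda\neq0$ of either sign. By Eqs.~(\ref{evenm}) and (\ref{ric}),
\begin{equation}
H_1{\cal C}/m'(L)=E-\gamma k^2+O(k)\qquad\text{for } 2\gamma k^2\le E\le\gamma k^2/2 .
\end{equation}
This continuous function changes sign on the interval. Hence for every large $k$ there is a mode with growth rate
\begin{equation}
{\rm Im}\,\omega=k\sqrt{(1-\lambda)|\eta|}+O(1).
\end{equation}
The familiar gradient instability of a fluid with $\eta<0$ thus survives the coupling to gravity, in every topology. The equation of state ${\cal P}=w\sigma$ has $\eta=w$, and Eq.~(\ref{static}) forces $w<0$. So the instability affects all dark energy and phantom wormholes of Ref.~\cite{LL} with $M\neq0$.

\subsection{Odd polar perturbations}

\subsubsection{General considerations}\label{sec:odd}

Let $k$ be large. Equations (\ref{Zer}) and (\ref{odd}) are of the type (\ref{TU}) for $X=(Z,Z(L))$, with
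\begin{equation}
T=\|Z\|^2-b|Z(L)|^2,\qquad
U=\int\big(|Z'|^2+(k^2F+v)|Z|^2\big)-\frac{3\lambda}{k^2}|Z(0)|^2-bE_b|Z(L)|^2 .
\end{equation}
Here $b\to1/F_1>0$, so (B) applies. The eigenfunction $Z_g$ belonging to $E_g(k)$ cannot vanish at $L$. We normalize it by $Z_g(L)=1$, and then $\|Z_g\|^2\le b$.

The differential equation gives $\|Z_g\|_{H^2}=O(k^2+|E_g|)$. The interpolation inequality $|f'(L)|^2\le{\rm const}\,\|f\|^{1/2}\|f\|_{H^2}^{3/2}$ and Eq.~(\ref{odd}) give $|E_g-E_b|=O\big((k^2+|E_g|)^{3/4}\big)$. Therefore
\begin{equation}\label{Eg}
E_g=C_1k^2+O(k^{3/2}).
\end{equation}
This is the bending wave. The conditions that characterize $E_g$ in (B) are closed in $(E,k)$, as one sees by normalizing $Z(0)=1$. Since $E_g(k)$ is unique and locally bounded, it is continuous.

Let $\nu_1(k)<\nu_2(k)<\cdots$ be the eigenvalues of the self-adjoint problem (\ref{Zer}) with $Z(L)=0$. They are continuous in $k$, and $E_g$ never equals one of them, because $Z_g(L)\ne0$. By the min-max principle, for each fixed $j$,
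\begin{equation}
\lim_{k\to\infty}\nu_j(k)/k^2=\min(1,F_1)<C_1=(3+F_1)/4 .
\end{equation}
Suppose that $E_g$ were real for all $k\ge k_0$, and choose $j$ with $\nu_j(k_0)>E_g(k_0)$. By Eq.~(\ref{Eg}), $\nu_j<E_g$ at large $k$. The two would have to cross, which is a contradiction.

Hence, for every $\lambda\neq0$, the set
\begin{equation}
{\cal U}=\{k:\ {\rm Im}\,E_g(k)>0\}
\end{equation}
is open and unbounded. Each $k\in{\cal U}$ carries an exponentially growing mode, whatever the equation of state.

\subsubsection{Positive mass}\label{sec:pos}

Let $0<\lambda<1$. For real $u$ near $C_1$, Eq.~(\ref{Zer}) has one simple turning point, near $z=4^{-1/3}$. The solution oscillates between that point and the throat. The condition at $\rho=0$ selects, up to an exponentially small term, the solution that decays into the forbidden region. The turning point theorem (Ref.~\cite{Olver}, Chapter 11) then gives, up to a common factor and uniformly in $u$,
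\begin{equation}\label{wkb}
Z(L)=\cos\theta+O(k^{-1}),\qquad Z'(L)=-k\sqrt{u-F_1}\,\big[\sin\theta+O(k^{-1})\big],
\end{equation}
where
\begin{equation}
\theta=kI(u)-\frac\pi4,\qquad I(u)=\int_{F<u}\sqrt{u-F}\,d\rho .
\end{equation}
Put $\tau=(dI/du)(C_1)>0$ and $p=\sqrt{C_1-F_1}=\sqrt{3\lambda}/2$.

On any torus, each large number $K$ is within $O(K^{-1/2})$ of a wave number. The argument is that of Bambah and Chowla \cite{BC}. Among the lattice lines in a fixed lattice direction, take the farthest from the origin that meets the circle of radius $K$. It meets the circle at a distance $O(K^{1/2})$ from the foot of the perpendicular. The nearest lattice point on the line then has $k^2=K^2+O(K^{1/2})$.

We can therefore choose wave numbers $k\to\infty$ of the given torus with $kI(C_1)\to3\pi/4$ modulo $\pi$. Write $E=C_1k^2+k\xi$ and define
\begin{equation}
\Sigma_k(\xi)=\frac{pkZ(L)-iZ'(L)}{pkZ(L)+iZ'(L)} .
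\end{equation}
Since ${\rm Im}[\bar Z(L)Z'(L)]=-\|Z\|^2\,{\rm Im}\,E$, this function is analytic and bounded by $1$ for ${\rm Im}\,\xi\ge0$. By Eq.~(\ref{wkb}) it tends to $-e^{2i\tau\xi}$ at each real $\xi$. The Poisson integral formula and dominated convergence extend this to locally uniform convergence in the open upper half plane. There $-Z'(L)/[kZ(L)]\to-p\cot\tau\xi$, and Eq.~(\ref{odd}) has the limit
\begin{equation}
-p\cot\tau\xi=\xi/F_1 .
\end{equation}
This has the root $\xi=i\xi_0$, where $\xi_0>0$ solves $\xi_0\tanh\tau\xi_0=pF_1$. By Hurwitz's theorem the exact equation has roots tending to $i\xi_0$.

Thus every torus of positive mass has infinitely many growing modes, with rates
\begin{equation}\label{rate}
{\rm Im}\,\omega\;\to\;\frac{\xi_0}{2\sqrt{C_1}}\;>\;\frac{1-\lambda}{2}\sqrt{\frac{3\lambda}{4-\lambda}} .
\end{equation}

\subsubsection{Negative mass}\label{sec:neg}

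Let $\mu=-\lambda>0$. Now $F-C_1=\mu(z^3-1/4)$ is positive near the throat, so a barrier separates the bending wave from the bulk waves. Its tunneling exponent is
\begin{equation}\label{S}
S=\int_{4^{-1/3}}^1\frac{\sqrt{\mu(z^3-1/4)}}{1+\mu z^3}\,dz .
\end{equation}
Fix $0<s<s_1<S$, and let $k$ be large.

\emph{Real eigenvalues.} For real $E\le k^2/2$, Eq.~(\ref{odd}) would require $Z'(L)/Z(L)\ge b(k^2-E)$, contradicting Eq.~(\ref{ric}). So every real eigenvalue exceeds $k^2/2$.

\emph{An approximate bending mode.} Choose $\rho_a<\rho_b$ inside the barrier. For real $E$ with $|E-C_1k^2|\le k^{3/2}$, let $f$ solve ${\cal L}f=Ef$ on $[\rho_a,L]$, with $f(\rho_a)=0$ and $f(L)=1$. For fixed $0<\vartheta<1$ and large $k$, the maximum principle gives
\begin{equation}\label{agmon}
0\le f(\rho)\le\exp\Big(-\vartheta k\int_\rho^L\sqrt{F-C_1}\,d\rho\Big),
\end{equation}
because the right-hand side is a supersolution. In particular $\|f\|^2=O(1/k)$, with $f$ extended by zero.

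The number $f'(L)$ is the minimum of $\int_{\rho_a}^L[f'^2+(k^2F+v-E)f^2]$ for these boundary values. It is therefore $O(k)$, and
\begin{equation}
\partial_Ef'(L)=-\|f\|^2=O(1/k),\qquad \partial_kf'(L)=\int(2kF+\partial_kv)f^2=O(1).
\end{equation}
It follows that $f'(L)+b(E-E_b)$ has a unique zero $\hat E(k)$ in this range, and that
\begin{equation}\label{Ehat}
\hat E=C_1k^2+O(k),\qquad \frac{d\hat E}{dk}=2C_1k+O(1).
\end{equation}
Take $E=\hat E$, and multiply $f$ by a fixed smooth cutoff that vanishes near $\rho_a$ and equals $1$ for $\rho\ge\rho_b$. The resulting function $\Phi$ satisfies both boundary conditions with $E=\hat E$. The error $J=({\cal L}-\hat E)\Phi$ is supported in $[\rho_a,\rho_b]$, where the differential equation bounds $f'$ by $O(k^2)\max_{[\rho_a,\rho_b]}f$. Choosing $\rho_b$ close to the turning point and $\vartheta$ close to $1$, we obtain $\|J\|=O(e^{-s_1k})$.

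Green's identity for $Z_g$ and $\Phi$ reads
\begin{equation}
(E_g-\hat E)\Big(\int\Phi Z_g-b\Big)=\int JZ_g .
\end{equation}
Since $\|Z_g\|^2\le b$ and $\|\Phi\|\to0$, we get
\begin{equation}\label{close}
E_g-\hat E=O(e^{-s_1k}).
\end{equation}
The only possible nonreal eigenvalues are $E_g$ and its conjugate. So every growth rate at wave number $k$ is $O(e^{-s_1k})$.

\emph{Stability away from resonance.} For a large constant $k_0$, define the resonant set
\begin{equation}
{\cal B}=\big\{k\ge k_0:\ |\nu_j(k)-\hat E(k)|<e^{-sk}\ \text{for some } j\big\}.
\end{equation}
The function $Z_g-\Phi$ satisfies the boundary conditions of the self-adjoint problem with eigenvalues $\nu_j$, and
\begin{equation}
({\cal L}-E_g)(Z_g-\Phi)=(E_g-\hat E)\Phi-J .
\end{equation}
If $k\ge k_0$ and $k\notin{\cal B}$, then $E_g$ is at distance at least $e^{-sk}/2$ from every $\nu_j$. The resolvent bound gives $\|Z_g-\Phi\|=O(e^{-(s_1-s)k})$. Hence $\|Z_g\|=o(1)$ and $T(X_g)=-b+o(1)<0$.

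By (B) all eigenvalues are then real, and so they exceed $k^2/2$. Moreover, Eq.~(\ref{Tplus}) gives $T_+(X)=[1+o(1)]\,(\|Z\|^2+b|Z(L)|^2)$, uniformly in $X$. The bound (\ref{bound}) therefore holds in the usual norm, with a constant independent of $k\notin{\cal B}$.

\emph{The resonant set is thin.} We show that each $\nu_j$ crosses $\hat E$ at a definite speed. Suppose $|\nu_j-\hat E|\le1$. Let $g$ be the real normalized eigenfunction of $\nu_j$, and put $\langle F\rangle=\int Fg^2$ and $N=\|g'\|^2/k^2$. We have $N=O(1)$ and $g(0)^2=O(k)$. The eigenvalue equation and the Hellmann--Feynman formula give
\begin{equation}\label{HF}
\langle F\rangle=C_1-N+O(1/k),\qquad \frac{d\nu_j}{dk}=2k\langle F\rangle+O(1).
\end{equation}
The function ${\cal E}=g'^2+(\nu_j-k^2F)g^2$ satisfies ${\cal E}'=2vgg'-k^2F'g^2$ and $\int{\cal E}=2k^2N+O(1)$. Integrating $(\rho{\cal E})'$ gives
\begin{equation}
0\le L\,g'(L)^2=2k^2N-k^2\int\rho F'g^2+O(k).
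\end{equation}
Since $F$ increases with $z$, we have $\rho\ge z/F$, and so $\rho F'\ge3(F-1)$. Thus $2N\ge3(C_1-1-N)-O(1/k)$, that is, $N\ge3\mu/20-O(1/k)$. Equations (\ref{Ehat}) and (\ref{HF}) now give
\begin{equation}
\frac{d}{dk}(\nu_j-\hat E)\le-\frac{3\mu}{10}\,k+O(1)\qquad\text{whenever } |\nu_j-\hat E|\le1 .
\end{equation}
Each difference $\nu_j-\hat E$ therefore passes through $[-1,1]$ at most once for $k\ge k_0$. It contributes a length $O(e^{-sK}/K)$ to ${\cal B}\cap[K,K+1]$. Only $O(K)$ indices can contribute, since $\nu_j\ge{\rm const}\,(j-1)^2$. We conclude that
\begin{equation}\label{thin}
\big|{\cal B}\cap[K,K+1]\big|=O(e^{-sK}).
\end{equation}

\subsection{The three topologies}

On a plane or a cylinder all wave numbers in ${\cal U}$ occur. Superposing the modes over an interval of ${\cal U}$ gives growing perturbations that are square integrable along the throat.

For a torus of fixed shape, the size $\ell=|{\bf q}|/k$ is unstable whenever $k\in{\cal U}$ and ${\bf q}\neq0$. These sizes form an open set. The set is dense, because it contains all positive integer multiples of $q_0/k$ for arbitrarily large $k$. If $(k_a,k_b)\subset{\cal U}$, it contains the intervals $(jq_0/k_b,\,jq_0/k_a)$, $j=1,2,\dots$, which cover all large $\ell$.

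Now assume condition (\ref{window}). By Sections~\ref{sec:easy} and \ref{sec:even}, all sectors other than the odd polar one are bounded. Stability is thus decided by a sector that does not involve $\eta$. Let $\ell<\ell_0$, with $\ell_0$ small, so that all nonzero wave numbers exceed $q_0/\ell_0>k_0$. By Section~\ref{sec:neg} the wormhole is stable unless $|{\bf q}|/\ell\in{\cal B}$ for some ${\bf q}$. We exclude these sizes, as is done in small divisor problems. Their measure is at most
\begin{equation}
\int_{{\cal B}\cap(q_0/\ell_0,\infty)}\ \sum_{0<|{\bf q}|<\ell_0k}\frac{|{\bf q}|}{k^2}\,dk
\;\le\;{\rm const}\int_{{\cal B}\cap(q_0/\ell_0,\infty)}k\,dk\;\le\; e^{-c/\ell_0}.
\end{equation}
By Eq.~(\ref{thin}), the last inequality holds for any $c<q_0s$ once $\ell_0$ is small.

Conversely, a stable wormhole has $\lambda\neq0$ by Section~\ref{sec:easy}. It is toroidal by Section~\ref{sec:odd}, and it has $\lambda<0$ by Section~\ref{sec:pos}. The condition $\omega_0^2>0$ then gives $\gamma<\gamma_c$, and Section~\ref{sec:dark} gives $\gamma\ge0$. Together these are condition (\ref{window}). We have proved the following.

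\medskip
\noindent\textbf{Theorem.} \emph{Consider the wormholes (\ref{static}), with a barotropic fluid shell and fixed conformal metrics at infinity.}
\begin{enumerate}
\item \emph{If $\lambda\neq0$, the planar and cylindrical wormholes have exponentially growing modes, for every equation of state.}
\item \emph{If $\lambda>0$, every toroidal wormhole has infinitely many growing modes, with the rates (\ref{rate}), for every equation of state.}
\item \emph{A stable wormhole with parameters $(\lambda,\eta)$ exists if and only if}
\begin{equation}\label{final}
-2<\lambda<0,\qquad 0\le\eta<\frac{2+\lambda}{4(1-\lambda)} .
\end{equation}
\item \emph{Assume Eq.~(\ref{final}), and fix any shape of the torus. The set of stable sizes is bounded, nowhere dense and independent of $\eta$. Let $0<c<q_0S$, with $S$ given by Eq.~(\ref{S}). For small $\ell_0$, all sizes in $(0,\ell_0)$ are stable apart from a set of measure at most $e^{-c/\ell_0}$. For every sufficiently small size $\ell$, stable or not, no mode has a growth rate above $e^{-c/\ell}$.}
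\end{enumerate}

\subsection{Comparison with the plane symmetric analysis}

Write $\eta_c=(2+\lambda)/[4(1-\lambda)]$. The stability region of Ref.~\cite{LL} has three parts. The part $\lambda>0$, $\eta>\eta_c$ is removed entirely by the bending wave. On the neutral line $\lambda=0$ the throat radius drifts linearly in time. Of the part $\lambda<0$, $\eta<\eta_c$, exactly the portion with $\eta\ge0$ survives, and only for toroidal throats.

In the surviving region $\eta<1/2$, so the sound speed is real and subluminal. The region contains no shell with ${\cal P}=w\sigma$, but an affine equation of state is enough. For example, restoring $\alpha$, take $M=-(\alpha a)^3$ and
\begin{equation}
{\cal P}(\sigma)=\frac{5\alpha}{8\sqrt2\,\pi}+\eta\Big(\sigma+\frac{\alpha}{\sqrt2\,\pi}\Big),\qquad 0\le\eta<\frac18 .
\end{equation}
This shell supports a stable wormhole on most tori that are small compared with the anti-de Sitter radius.

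\section{Conclusion}\label{sec:IV}

We have extended the stability analysis of plane symmetric thin-shell wormholes from one degree of freedom to the full linearized Einstein and junction equations. The three topologies, which behave identically under symmetric motion, now differ. Planar and cylindrical wormholes of nonzero mass are always unstable, as are toroidal wormholes of positive mass. Toroidal wormholes of negative mass can be stable, and the range (\ref{final}) in which this happens is exact. For them every smooth linear perturbation stays bounded.

The result is linear and relies on reflecting conditions at infinity. The stable sizes are obtained by a measure estimate, and we have not singled out a particular one. Because they form a nowhere dense set, an arbitrarily small change of size can produce an instability, although on a small torus its growth is exponentially slow. Whether nonlinear couplings between modes of opposite energy act faster remains open.

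\end{document}
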